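\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,left=3cm,right=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}

\title{The Euclidean spectra of number fields of unit rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inhomogeneous spectrum of a number field is known to consist of rational numbers when the unit rank is at least three, and when it is two and the field is not CM. In this paper we treat all the fields of unit rank one. We prove that the Hausdorff dimension $D(t)$ of the set of points with inhomogeneous minimum at least $t$ is a continuous function of $t$. Previously, left continuity was known for real quadratic fields. We then prove that the part of the spectrum above $t$ has Hausdorff dimension exactly $\min\{1,D(t)\}$, and that the minima of the elements of the field are dense in an interval $[0,c]$. Hence the theorems of Moreira and Hall on the Markov spectrum have an analogue in every number field of unit rank one.
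\end{abstract}

\maketitle

\section{Introduction}
The Markov spectrum, which collects the homogeneous minima of indefinite binary quadratic forms, is one of the central objects of Diophantine approximation. It is discrete at one end and, by a theorem of Hall \cite{HALL}, it contains a half-line at the other. Moreira \cite{MOR} described what happens in between: the Hausdorff dimension of its initial segments grows continuously from $0$ to $1$, according to an explicit formula.

The study of the Euclidean algorithm in number fields leads to the corresponding inhomogeneous problem. Let $K$ be a number field, let $V=K\otimes_{\mathbb Q}\R$ and let $N:V\to[0,+\infty)$ be the absolute value of the norm. Let $L\subset K$ be a lattice of full rank, for instance the ring of integers $\mathcal O_K$ or an ideal. For $z\in V$ we set
\[m(z)=\inf_{q\in L}N(z-q).\]
The \textit{Euclidean spectrum} and the \textit{inhomogeneous spectrum} are, respectively,
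\[\cE=m(K),\qquad \cS=m(V),\]
and $M=\sup\cS$ is the inhomogeneous minimum. When $L=\mathcal O_K$, the field is norm-Euclidean if and only if $\cE\subset[0,1)$.

Shapira and Wang \cite[\S1.1, question (4)]{SW} list among the basic problems of the subject that of comparing $\cE$ with $\cS$ and of describing these sets. It was solved by Cerri \cite{CER} for non-CM fields of unit rank at least two, and in \cite{SW} for CM fields of unit rank at least three. Both solutions rest on the rigidity of commuting toral automorphisms. This tool is not available in unit rank one, that is, for real quadratic, complex cubic and totally complex quartic fields. For real quadratic fields, the first minima were studied by Barnes and Swinnerton-Dyer \cite{BSD}, Godwin \cite{GOD} found a second minimum that is not isolated, and Berend and Moran \cite{BM} investigated the general behaviour of $m$. More recently, Ramsey \cite{RAM} considered
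\[X_t=\{z\in V/L:\ m(z)\geq t\},\qquad D(t)=\dim_H X_t,\]
and proved that $D$ is left continuous for real quadratic fields. His argument leaves right continuity open.

In this paper we prove that $D$ is continuous, for every lattice in every field of unit rank one (Theorem \ref{Thm: cont}). We use this to determine the dimension of the two spectra above any level, obtaining
\[\dim_H\big(\overline{\cE}\cap[t,+\infty)\big)=\dim_H\big(\cS\cap[t,+\infty)\big)=\min\{1,D(t)\}\]
for all $t\geq0$ (Theorem \ref{Thm: dim}). Finally, we show that $\cE$ is dense in an interval $[0,c]$, which is contained in $\cS$ (Theorem \ref{Thm: ray}).

In Section \ref{sec: obst} we recall the earlier results, explain what prevents a direct use of Moreira's proof, and introduce the expansions with which we work. Section \ref{sec: blocks} contains the main construction and the proof of continuity. Section \ref{sec: spectra} is devoted to the spectra.

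\section{Some obstacles in unit rank one}\label{sec: obst}
In higher rank the situation is the following.

\begin{Theorem}[\cite{CER}, \cite{SW}]
Let $L=\mathcal O_K$. If $K$ has unit rank at least three, or has unit rank two and is not CM, then $\cS=\cE\subset\mathbb Q$.
\end{Theorem}

In rank one, our model is Moreira's theorem \cite{MOR}, which was extended in \cite{CMM} to generic conservative horseshoes on surfaces. Its proof has two steps, and we keep this scheme. First, the set of orbits satisfying an inequality is approximated by free concatenations of finitely many words satisfying a strict inequality. Then these words are attached to an extremal word, which places an image of a product of two Cantor sets inside the spectrum.

The first obstacle concerns the approximation. On a surface, if an orbit is very close to violating the inequality at some time, then its past almost determines its future. At a complex place, the past only confines the future to a circle, and we have to show that this still costs entropy.

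The second obstacle is that we cannot perturb the system. Our Cantor sets are linear and their contraction ratios are multiplicatively dependent, so their sums may have deficient dimension. For example, the set $C$ of numbers in $[0,1]$ with digits $0,1$ in base $4$ has dimension $\frac12$, while $C+C$ has dimension $\frac{\log 3}{\log 4}<1$. We overcome both obstacles by using the curvature of the level sets of $N$.

From now on $K$ has unit rank one. We write $V=K_1\times K_2$, where $K_i\in\{\R,\C\}$ has real dimension $d_i$ and $d_1\geq d_2$. For $z=(z_1,z_2)\in V$ we have $N(z)=|z_1|^{d_1}|z_2|^{d_2}$, and we set
\[\|z\|=\max\{|z_1|,|z_2|\},\qquad \langle z\rangle=\min_{q\in L}\|z-q\|.\]
We fix a unit $\eps$ with $\eps L=L$ and $|\eps_1|>1$, and we define
\[\lambda_1=|\eps_1|,\qquad \lambda_2=|\eps_2|^{-1}=\lambda_1^{d_1/d_2}\geq\lambda_1,\qquad \kappa=\frac1{\log\lambda_1}+\frac1{\log\lambda_2}.\]
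The empty set is given dimension and entropy zero. We need three standard facts.

\begin{Proposition}\label{Prop: facts}\
\begin{enumerate}
\item The function $N$ has a positive lower bound on $L\setminus\{0\}$.
\item If $s>0$ and $N(z)\leq s$, then $\|\eps^nz\|=O(s^{1/(d_1+d_2)})$ for some $n\in\Z$.
\item There exist a mixing one-step subshift of finite type $(\Sigma,\sigma)$ and a continuous, finite-to-one surjection $\pi:\Sigma\to V/L$ with $\pi\circ\sigma=\eps\pi$. The images of the cylinders $\{\omega_0=a\}$ can be taken of arbitrarily small diameter, see \cite{BOW}.
\end{enumerate}
\end{Proposition}

By lifting the image of each cylinder to $V$, we obtain a continuous lift $P:\Sigma\to V$ of $\pi$. If the diameters are small enough, then the digit $\eps P(\omega)-P(\sigma\omega)\in L$ depends only on $\omega_0\omega_1$. Hence
\begin{equation}\label{Eq: S}
\eps^nP(\omega)-P(\sigma^n\omega)=S(u)\in L
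\end{equation}
depends only on the word $u=\omega_{[0,n]}$, which we call a word with $n$ steps. In particular, $P(\omega)\in K$ when $\omega$ is periodic. Setting $x_u=\eps_1^{-n}S(u)_1$ and $y_u=-S(u)_2$, we obtain
\begin{equation}\label{Eq: exp}
P(\omega)_1=x_{\omega_{[0,n]}}+\eps_1^{-n}P(\sigma^n\omega)_1,\qquad
P(\omega)_2=y_{\omega_{[-n,0]}}+\eps_2^{n}P(\sigma^{-n}\omega)_2.
\end{equation}
Thus the numbers $x_u,y_u$ are bounded, the future of $\omega$ determines the first coordinate, and its past determines the second.

\begin{Lemma}\label{Lem: sep}
There is $c>0$ such that any two distinct words $u,v$ of $\Sigma$ with $n$ steps, the same first letter and the same last letter satisfy
\[|x_u-x_v|\geq c\lambda_1^{-n},\qquad |y_u-y_v|\geq c\lambda_2^{-n}.\]
\end{Lemma}
\begin{proof}
Take a periodic sequence containing $u$, and infinitely many disjoint occurrences of $u$ in it, at positive positions. If $S(u)=S(v)$, then by \eqref{Eq: exp} we can replace any of these occurrences by $v$ without changing the value of $P$. This is impossible, since $\pi$ is finite-to-one. Hence $q=S(u)-S(v)$ is a nonzero element of $L$. Since $q_1=O(\lambda_1^n)$ and $q_2=O(1)$, both inequalities follow from the lower bound on $N(q)$.
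\end{proof}

\begin{Remark}\label{Rem: ball}
Let $Y\subset\Sigma$ be a subshift and let $W_n$ be the set of its words with $n$ steps. For $0\leq j\leq n$, a ball of radius $O(\lambda_1^{-j})$ contains $x_u$ for only $O(|W_{n-j}|)$ words $u\in W_n$. Indeed, Lemma \ref{Lem: sep} leaves $O(1)$ possibilities for the first $j$ steps of $u$. The same holds for $y_u$ and balls of radius $O(\lambda_2^{-j})$.
\end{Remark}

We now apply Proposition \ref{Prop: facts}(2) with $s=M+1$. It shows that, for a sufficiently large finite set $Q\subset L$,
\begin{equation}\label{Eq: m}
m(P(\omega))=\inf_{n\in\Z}f(\sigma^n\omega),\qquad\text{where}\quad f(\omega)=\min_{q\in Q}N(P(\omega)-q).
\end{equation}
Therefore
\[\Sigma_t=\pi^{-1}(X_t)=\{\omega\in\Sigma:\ f(\sigma^n\omega)\geq t\text{ for all }n\in\Z\}\]
is a subshift. We denote its topological entropy by $h(t)$. The next proposition collects the easy half of our results. The argument for left continuity is the one of \cite{RAM}.

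\begin{Proposition}\label{Prop: easy}
The set $\cS$ is compact, the function $h$ is left continuous, and
\[D(t)\leq\kappa h(t),\qquad \dim_H\big(\cS\cap[t,+\infty)\big)\leq\min\{1,\kappa h(t)\}.\]
\end{Proposition}
\begin{proof}
The infimum in \eqref{Eq: m} is attained on the closure of the orbit of $\omega$. Hence $\cS$ is the image under $f$ of the compact set $\{\omega: f(\omega)\leq f(\sigma^n\omega)\text{ for all }n\}$, and $\cS\cap[t,+\infty)\subset f(\Sigma_t)$.

By \eqref{Eq: exp}, a word of length $\kappa\log(1/\rho)+O(1)$ determines $P(\omega)$ up to $O(\rho)$. So $P(\Sigma_t)$ has upper box dimension at most $\kappa h(t)$. Both $X_t$ and $f(\Sigma_t)$ are Lipschitz images of this set.

Finally, for fixed $n$ and for $s<t$ close to $t$, compactness shows that $\Sigma_s$ and $\Sigma_t$ have the same words of length $n$. The entropy of a nonempty subshift is the infimum over $n$ of $\frac1n$ times the logarithm of the number of these words. Since $h$ is non-increasing, it is left continuous.
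\end{proof}

\section{The block construction}\label{sec: blocks}
In the next two subsections we fix $t\geq0$ and a subshift $Y\subset\Sigma_t$ of entropy $h>0$, so that $|W_n|=e^{(h+o(1))n}$. The implied constants may depend on $t$.

\subsection{Critical words}

\begin{Definition}
A word $\omega_{[-n,n]}$, with $\omega\in Y$, is \textit{critical} of radius $n$ if there is $\omega'\in\Sigma$ with $\omega'_{[-n,n]}=\omega_{[-n,n]}$ and $f(\omega')\leq t$.
\end{Definition}

There are $e^{(2h+o(1))n}$ words of radius $n$ in $Y$. We show that the critical ones are exponentially rare among them.

\begin{Lemma}\label{Lem: crit}
The number of critical words of radius $n$ is at most $e^{(\frac{15}{8}h+o(1))n}$.
\end{Lemma}
\begin{proof}
Let $\omega,\omega'$ be as in the definition, and let $u=\omega_{[0,n]}$ and $v=\omega_{[-n,0]}$. For some $q\in Q$ we have
\[N(P(\omega')-q)\leq t\leq N(P(\omega)-q).\]
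If $t=0$, then $P(\omega')$ and $q$ have a common coordinate. By Remark \ref{Rem: ball}, one of $u,v$ has $O(1)$ possibilities, and we obtain the bound $O(|W_n|)$.

Let $t>0$ and write $\lambda=\lambda_1$. By \eqref{Eq: exp},
\[|x_u-q_1|^{d_1}\,|y_v-q_2|^{d_2}=t+O(\lambda^{-n}).\]
Both factors are bounded above, hence also below when $n$ is large. Once $q$ and $v$ are fixed, we obtain
\begin{equation}\label{Eq: circle}
|x_u-q_1|=\rho+O(\lambda^{-n}),
\end{equation}
where $\rho=\rho(q,v)$ lies in a fixed compact subset of $(0,+\infty)$. It is enough to prove that \eqref{Eq: circle} has at most $e^{(\frac78h+o(1))n}$ solutions $u\in W_n$. If $K_1=\R$, it has $O(1)$ solutions by Remark \ref{Rem: ball}.

Let $K_1=\C$. After deleting at most three letters, we may assume that $n=4j$. We split $u$ into two halves $a,b\in W_{2j}$, so that $x_u=x_a+\eps_1^{-2j}x_b$. Let $I$ be the set of pairs $(a,b)$ arising from the solutions of \eqref{Eq: circle}. They satisfy
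\begin{equation}\label{Eq: circle2}
|x_a-q_1|=\rho+O(\lambda^{-2j}).
\end{equation}
We count the triples $(a,b,b')$ with $(a,b),(a,b')\in I$.

If $|x_b-x_{b'}|<\lambda^{-j}$, then $b$ leaves $O(|W_j|)$ possibilities for $b'$, by Remark \ref{Rem: ball}. Otherwise, we square \eqref{Eq: circle} for the two pairs and subtract, obtaining
\[\re\Big(\overline{(x_a-q_1)}\;\eps_1^{-2j}(x_b-x_{b'})\Big)=O(\lambda^{-4j}).\]
The vector $\eps_1^{-2j}(x_b-x_{b'})$ has length at least $\lambda^{-3j}$, so the component of $x_a-q_1$ in its direction is $O(\lambda^{-j})$. Together with \eqref{Eq: circle2}, this confines $x_a$ to two discs of radius $O(\lambda^{-j})$, determined by $b$ and $b'$. Hence $(b,b')$ leaves $O(|W_j|)$ possibilities for $a$.

In total there are $O(|W_{2j}|^2|W_j|)$ triples. By the Cauchy--Schwarz inequality,
\[|I|^2\leq |W_{2j}|\cdot O(|W_{2j}|^2|W_j|)\leq e^{(7h+o(1))j}.\]
Since $n=4j$, this is the required estimate.
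\end{proof}

\subsection{Free concatenation}
We now cut the sequences of $Y$ at positions that are not covered by any long critical word. This is a version of the selection of good positions in \cite{MOR,CMM}. The principle that constraints of smaller entropy can be avoided is also the basis of Buzzi's subshifts of quasi-finite type \cite{BUZ}.

\begin{Definition}
Let $c=c_{-R}\ldots c_R$ be a word, with $R\geq1$, and set $c^-=c_{-R}\ldots c_{-1}$ and $c^+=c_0\ldots c_R$. A \textit{$c$-block} of $Y$ is a word $v$ that begins with $c^+$, ends with $c^-$, and such that $c^-vc^+$ occurs in $Y$.
\end{Definition}

In a bi-infinite concatenation of $c$-blocks, each block is preceded by $c^-$ and followed by $c^+$. Hence every subword of length $R+1$ occurs in $Y$, and in particular the concatenation belongs to $\Sigma$. For a set $\cV$ of $c$-blocks of equal length, we denote by $H(\cV)$ the subshift formed by all their concatenations and the shifts of these.

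\begin{Proposition}\label{Prop: blocks}
Let $0<h'<h$. For every sufficiently large $R$ there exist a word $c$ of radius $R$, an integer $p$, and a set $\cV$ of $c$-blocks of $Y$ of length $p$ such that
\[|\cV|>e^{h'p},\qquad \min_{H(\cV)}f>t.\]
\end{Proposition}
\begin{proof}
Let $\mu$ be an ergodic measure of maximal entropy on $Y$. By the Shannon--McMillan--Breiman theorem,
\begin{equation}\label{Eq: SMB}
\big|\{\omega_{[0,n)}:\ \omega\in Z\}\big|\geq e^{(h-o(1))n}\qquad\text{whenever }\mu(Z)\geq\tfrac12.
\end{equation}
We call an interval $[i-r,i+r]$ critical for $\omega$ if it carries a critical word. Let $E_R$ be the set of $\omega\in Y$ for which $0$ lies in no critical interval of radius at least $R$. We claim that $\mu(E_R)>0$ for all large $R$.

Set $\gamma=h/480$, and choose $C\geq1$ such that $Y$ has at most $Ce^{(h+\gamma)\ell}$ words of each length $\ell\geq0$. By Lemma \ref{Lem: crit}, if $R$ is large, there are at most $e^{\frac{19}{20}h\ell}$ critical words of any length $\ell>2R$. We also take $R$ so large that, for all large $n$,
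\[\sum_{i\leq n/R}\binom ni\leq e^{\gamma n},\qquad C^{\,1+n/(2R)}\leq e^{\gamma n}.\]

Suppose that $\mu(E_R)=0$. Then there is $R'$ such that, with probability greater than $\frac34$, the position $0$ lies in a critical interval of radius between $R$ and $R'$. By the ergodic theorem, for large $n$ and for $\omega$ in a set of measure at least $\frac12$, such intervals contained in $[0,n)$ cover at least $n/2$ positions. We can select disjoint ones of total length at least $n/4$, and their number is at most $n/(2R)$. The word $\omega_{[0,n)}$ is determined by their endpoints, by the critical words that they carry, and by the words in the gaps. Thus it has at most
\[e^{\gamma n}\cdot e^{\gamma n}\cdot e^{(h+\gamma)n-\frac h{20}\cdot\frac n4}=e^{(h-\frac h{160})n}\]
possibilities. This contradicts \eqref{Eq: SMB} and proves the claim.

We now choose $c$ such that $E=E_R\cap\{\omega_{[-R,R]}=c\}$ has positive measure. By ergodicity, $\bigcup_{i=0}^T\sigma^{-i}E$ has measure greater than $\frac34$ for some $T$. Hence, for each large $n$ and for $\omega$ in a set of measure at least $\frac12$, there are $a\in[0,T]$ and $b\in[n-T,n]$ with $\sigma^a\omega,\sigma^b\omega\in E$. By \eqref{Eq: SMB} and the pigeonhole principle, for one pair $(a,b)$ the set $\cV$ of the corresponding words $\omega_{[a,b)}$ has at least $e^{(h-o(1))n}$ elements. These are $c$-blocks of length $p=b-a$, and $|\cV|>e^{h'p}$ if $n$ is large.

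Let $\omega'$ be a concatenation of elements of $\cV$, with a block in the positions $[0,p)$. On $[-R,p+R]$ it agrees with some $\omega\in Y$ such that $\omega,\sigma^p\omega\in E_R$. For $0\leq i<p$, the interval with centre $i$ and radius $R+\min\{i,p-i\}$ is contained in $[-R,p+R]$, and it contains $0$ or $p$. Therefore it is not critical for $\omega$, which implies $f(\sigma^i\omega')>t$. So $f>t$ on the compact set $H(\cV)$.
\end{proof}

\subsection{Continuity}

\begin{Definition}
A \textit{homogeneous Cantor set} in $K_i$ is a set
\[A=\Big\{x_0+\sum_{j\geq0}a_j\alpha^j:\ a_j\in\mathcal A\Big\},\qquad 0<|\alpha|<1,\quad 2\leq|\mathcal A|<\infty,\]
such that the sums $\sum_{j<n}a_j\alpha^j$ associated with distinct strings of $n$ digits are at distance at least a fixed positive multiple of $|\alpha|^n$. We call $\alpha$ its ratio, and we set $s(A)=\log|\mathcal A|/\log|\alpha|^{-1}$.
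\end{Definition}

Choosing the digits independently and uniformly defines a probability measure $\mu_A$ on $A$, which gives mass $O(\rho^{s(A)})$ to every ball of radius $\rho$.

\begin{Lemma}\label{Lem: product}
Let $\cV$ be a set of at least two $c$-blocks of length $p$, and let $w$ be a $c$-block. Let $\Omega$ be the set of sequences
\[\ldots v_{-2}v_{-1}\,w\,v_1v_2\ldots,\qquad v_j\in\cV,\]
where $w$ occupies a fixed interval containing $0$. Then $P(\Omega)=A\times B$, where $A$ and $B$ are homogeneous Cantor sets with ratios $\eps_1^{-p}$ and $\eps_2^p$, and
\[s(A)+s(B)=\frac{\kappa\log|\cV|}{p}.\]
\end{Lemma}
\begin{proof}
If $w$ occupies $[-k,l)$, then \eqref{Eq: exp} gives constants $x_0,y_0$ such that
\[P(\omega)_1=x_0+\eps_1^{-l}\sum_{j\geq1}\eps_1^{-p(j-1)}x_{v_jc_0},\qquad P(\omega)_2=y_0+\eps_2^{k}\sum_{j\geq1}\eps_2^{p(j-1)}y_{v_{-j}c_0}.\]
The partial sums of the two series are $x_{v_1\ldots v_nc_0}$ and $y_{v_{-n}\ldots v_{-1}c_0}$. They have the required separation by Lemma \ref{Lem: sep}.
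\end{proof}

\begin{Theorem}\label{Thm: cont}
Let $L$ be a lattice in a number field of unit rank one. Then $D(t)=\kappa h(t)$ for all $t\geq0$, and $D$ is continuous on $[0,+\infty)$.
\end{Theorem}
\begin{proof}
By Proposition \ref{Prop: easy}, we only need to prove that $D(t)\geq\kappa h(t)$ and that $h$ is right continuous at $t$. Both are clear if $h(t)=0$. Otherwise, let $0<h'<h(t)$ and apply Proposition \ref{Prop: blocks} to $Y=\Sigma_t$. Then $H(\cV)\subset\Sigma_{t'}$ for some $t'>t$, so that $h(t')\geq h'$. Moreover, by Lemma \ref{Lem: product} with $w\in\cV$, the set $P(\Sigma_t)$ contains a product $A\times B$ with $s(A)+s(B)\geq\kappa h'$. The mass distribution principle for $\mu_A\times\mu_B$ gives $D(t)\geq\kappa h'$. We conclude by letting $h'$ tend to $h(t)$.
\end{proof}

\section{The spectra}\label{sec: spectra}

\subsection{Norms of products of Cantor sets}
In this section we prove that $N$ does not lose dimension on the sets of Lemma \ref{Lem: product}. For nonlinear images of self-similar sets in the plane, which is the setting of real quadratic fields, see B\'ar\'any \cite{BAR}. At a complex place the ratios may involve irrational rotations, and we use the following special case of a theorem of Shmerkin.

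\begin{Theorem}[\cite{SHM}, Theorem 1.11]\label{Thm: Sh}
Let $G$ be a compact metrizable group topologically generated by an element $\gamma$, let $0<r<1$, and let $a_1,\ldots,a_k:G\to\R$ be continuous, with $k\geq2$. For $g\in G$, let $\nu_g$ be the distribution of $\sum_{j\geq0}r^ja_{i_j}(\gamma^jg)$, where the $i_j$ are independent and uniform in $\{1,\ldots,k\}$. Suppose that, for Haar almost every $g$, there is $C$ such that the $k^n$ sums $\sum_{j<n}r^ja_{i_j}(\gamma^jg)$ are pairwise at distance at least $r^{Cn}$, for all large $n$. Then, uniformly in $g\in G$,
\[\lim_{l\to\infty}-\frac1l\log_2\sum_{J}\nu_g(J)^2=\min\Big\{1,\frac{\log k}{\log(1/r)}\Big\},\]
where $J$ runs over the dyadic intervals of length $2^{-l}$.
\end{Theorem}

\begin{Remark}
The regularity conditions required in \cite{SHM} hold automatically here. The translation by $\gamma$ is uniquely ergodic and $g\mapsto\nu_g$ is continuous. The set where $a_1,\ldots,a_k$ take distinct values is open and has full measure. Every orbit visits this set infinitely often, so that no $\nu_g$ has atoms.
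\end{Remark}

We will verify the separation hypothesis for the differential of $\log N$ at a typical point, by means of the next lemma.

\begin{Lemma}\label{Lem: sub}
Let $A\subset K_i\setminus\{0\}$ be a homogeneous Cantor set and let $U$ be the real span of $A-A$. There is $\tau>0$ such that
\[\mu_A\{x:\ |\re(u/x)-b|\leq\delta\}=O(\delta^\tau),\]
uniformly for $\delta\in(0,1)$, $b\in\R$ and $u\in U$ with $|u|=1$.
\end{Lemma}
\begin{proof}
If $U$ is a line, then the points of $A$ have the form $x=u(\theta+i\eta)$, with $\eta$ fixed and $\theta$ in a bounded interval. The condition implies that
\[b(\theta^2+\eta^2)-\theta=O(\delta).\]
The left-hand side is a polynomial of degree at most two with a coefficient equal to $-1$. Hence $\theta$ lies in at most two intervals of length $O(\delta^{1/2})$, and we can take $\tau=s(A)/2$.

Let $U=\C$, let $r$ be the modulus of the ratio, and set $\phi(x)=\re(u/x)$. Near $A$, the gradient of $\phi$ is bounded above and below, and its second derivatives are bounded. Fixing $n$ digits gives a piece of $A$ that is similar to $A$ with ratio $r^n$. Since $A$ is not contained in a line, there are $c_1>0$ and $n_0$, independent of $u$, such that $\phi$ oscillates by at least $4c_1r^n$ on every piece of level $n\geq n_0$. Such a piece contains a point where $|\phi-b|\geq2c_1r^n$. Hence, for a fixed large $k$, it contains a piece of level $n+k$ on which $|\phi-b|>c_1r^n$.

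As long as $c_1r^n\geq\delta$, each further group of $k$ digits therefore excludes a proportion at least $|\mathcal A|^{-k}$ of the remaining strings. The number of these groups is comparable with $\log(1/\delta)$ for small $\delta$, and the estimate follows.
\end{proof}

\begin{Proposition}\label{Prop: proj}
Let $A\subset K_1\setminus\{0\}$ and $B\subset K_2\setminus\{0\}$ be homogeneous Cantor sets whose ratios satisfy $|\beta|=|\alpha|^{d_1/d_2}$. Then
\[\dim_HN(A\times B)\geq\min\{1,s(A)+s(B)\}.\]
\end{Proposition}
\begin{proof}
If $d_1/d_2=2$, we group the digits of $A$ in pairs. Thus we may assume that $|\alpha|=|\beta|=r$, and write
\[A\times B=\Big\{z_0+\sum_{j\geq0}r^j\gamma^j\zeta_j:\ \zeta_j\in\cD\Big\},\qquad\gamma=(\alpha/r,\beta/r),\]
where $\cD$ is the product of the two sets of digits. Notice that
\[\frac{\log|\cD|}{\log(1/r)}=s(A)+s(B).\]
Let $G$ be the closure of the group generated by $\gamma$. We call $n$-sums the elements $\sum_{j<n}r^j\gamma^j\zeta_j$. The differential of $F=\log N$ at $z=(x,y)$ is
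\[\ell_z(u,v)=d_1\re(u/x)+d_2\re(v/y).\]

Let $\xi$ be the difference of the $n$-sums associated with two distinct strings. One of its coordinates has modulus at least a fixed multiple of $r^n$. The real spans of $A-A$ and $B-B$ contain the coordinates of $\xi$. They are invariant under $\alpha$ and $\beta$ respectively, so they also contain the coordinates of $g\xi$ for every $g\in G$. We apply Lemma \ref{Lem: sub} in the large coordinate, keeping the other variable fixed, and we obtain
\[(\mu_A\times\mu_B)\{z:\ |\ell_z(g\xi)|\leq r^{Cn}\}=O(r^{\tau(C-1)n}).\]
There are at most $|\cD|^{2n}$ such differences, so the sum over $\xi$ and $n$ converges if $C$ is large. By the Borel--Cantelli lemma and Fubini's theorem, there is $z\in A\times B$ for which the functions $a_\zeta(g)=\ell_z(g\zeta)$, with $\zeta\in\cD$, satisfy the hypothesis of Theorem \ref{Thm: Sh}. We fix this $z$.

It remains to pass from $\ell_z$ to $F$, which we do by a construction in the style of \cite{PS}. Let $0<s<\min\{1,s(A)+s(B)\}$ and $C_0=\|\ell_z\|\operatorname{diam}(A\times B)$. By the Cauchy--Schwarz inequality, the support of $\nu_g$ meets at least $(\sum_J\nu_g(J)^2)^{-1}$ dyadic intervals of length $2^{-l}$. This support lies within $O(r^n)$ of the numbers $\ell_z(g\xi)$, where now $\xi$ runs over the $n$-sums. We take $2^{-l}$ comparable with $r^n$ and use the uniformity in Theorem \ref{Thm: Sh}. We obtain an integer $n$ and, for every $g\in G$, a set $\mathcal U_g$ of $\lceil r^{-ns}\rceil$ strings of $n$ digits whose values $\ell_z(g\xi)$ are pairwise at distance at least $(C_0+2)r^n$.

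Consider the points of $A\times B$ whose first $j_0$ digits are those of $z$, and whose digits in the positions $[j,j+n)$ form a string of $\mathcal U_{\gamma^j}$, for $j=j_0,j_0+n,j_0+2n,\ldots$. If two of them, $z'$ and $z''$, first differ in the string that starts at $j$, then
\[|\ell_z(z'-z'')|\geq2r^{j+n},\qquad F(z')-F(z'')-\ell_z(z'-z'')=O(r^{j_0+j}).\]
Hence $|F(z')-F(z'')|\geq r^{j+n}$, provided that $j_0$ is large. Choosing the strings independently and uniformly, we obtain a probability measure on $F(A\times B)$ that gives mass $O(\rho^s)$ to intervals of length $\rho$. Therefore $F(A\times B)$, and so $N(A\times B)$, has dimension at least $s$.
\end{proof}

\subsection{The dimension formula}

\begin{Theorem}\label{Thm: dim}
Let $L$ be a lattice in a number field of unit rank one. For all $t\geq0$,
\[\dim_H\big(\overline{\cE}\cap[t,+\infty)\big)=\dim_H\big(\cS\cap[t,+\infty)\big)=\min\{1,D(t)\}.\]
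In particular, these dimensions depend continuously on $t$.
\end{Theorem}
\begin{proof}
By Proposition \ref{Prop: easy} and Theorem \ref{Thm: cont}, we have $\overline\cE\subset\cS$ and the upper bound holds. For the lower bound we may assume that $h(t)>0$, and we fix $0<h'<h(t)$.

Proposition \ref{Prop: blocks} gives a subshift $H$ of entropy greater than $h'$ on which $f>t$. Let $Y$ be the subshift of finite type consisting of the sequences whose subwords of length $k$ all occur in $H$. It is irreducible, since any two words of $H$ can be joined inside $H$. By the uniform continuity of $f$, for large $k$ we have
\[t_0=\min_Yf>t.\]
We apply Proposition \ref{Prop: blocks} a second time, to $Y\subset\Sigma_{t_0}$ and with $R\geq k$. We obtain a set $\cV$ of $c$-blocks of $Y$ of length $p$, with $|\cV|>e^{h'p}$, and $\eta>0$ such that $f\geq t_0+3\eta$ on $H(\cV)$.

By irreducibility, there is a $c$-block $w$ of $Y$ containing an arbitrarily long central word of a point where $f=t_0$. We take this word so long that $f<t_0+\eta$ at its centre, in every sequence containing it. All the concatenations of $w$ and of elements of $\cV$ belong to $Y$. In these concatenations, $f>t_0+2\eta$ at all positions whose distance from the blocks $w$ exceeds a fixed constant. Hence, with $\Omega$ as in Lemma \ref{Lem: product}, there is $T$ such that
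\begin{equation}\label{Eq: finite}
m(P(\omega))=\min_{|i|\leq T,\ q\in Q}N(P(\sigma^i\omega)-q)\geq t_0
\end{equation}
for all $\omega\in\Omega$. The same formula holds for the periodic sequence with period
\[v_{-j}\ldots v_{-1}\,w\,v_1\ldots v_j,\]
which tends to $\omega$ as $j\to\infty$ and whose image under $P$ lies in $K$. The minimum in \eqref{Eq: finite} is a continuous function on $\Sigma$, so
\[m(P(\Omega))\subset\overline\cE\cap[t_0,+\infty).\]

The set $\Omega$ is covered by finitely many closed sets, on each of which the minimum in \eqref{Eq: finite} is attained by a fixed pair $(i,q)$. One of them has nonempty interior in $\Omega$. After adding finitely many blocks of $\cV$ to both ends of $w$, we may assume that this pair attains the minimum on all of $\Omega$, and that $w$ covers the position $i$. By \eqref{Eq: S}, there is then a fixed $q'\in L$ with
\[m(P(\omega))=N(P(\omega)-q')\qquad\text{for all }\omega\in\Omega.\]
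By Lemma \ref{Lem: product}, the set $P(\Omega)-q'$ is a product $A\times B$ of homogeneous Cantor sets with $s(A)+s(B)>\kappa h'$. Neither factor contains $0$, since $N\geq t_0>0$ on the product. Proposition \ref{Prop: proj} gives
\[\dim_H\big(\overline\cE\cap[t,+\infty)\big)\geq\min\{1,\kappa h'\},\]
and we let $h'$ tend to $h(t)$.
\end{proof}

\begin{Remark}\label{Rem: thr}
We have $D(0)=[K:\mathbb Q]$ and, by right continuity, $D(M)=0$. Hence there is a largest $t_1\in(0,M)$ with $D(t_1)=1$. The set $\cS\cap[t_1,M]$ has Hausdorff dimension one and Lebesgue measure zero. As $t$ goes from $t_1$ to $M$, the dimension of $\cS\cap[t,M]$ takes every value between $1$ and $0$.
\end{Remark}

\subsection{Hall's ray}
For the inhomogeneous approximation of a real irrational number, analogues of Hall's ray are proved in \cite{CMP,PW}. The quadratic case of the next theorem is close to those results. Our proof uses nested intervals, as in the classical constructions of Davenport and Cassels, and works for the three signatures at once.

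\begin{Theorem}\label{Thm: ray}
Let $L$ be a lattice in a number field of unit rank one. There is $c>0$ such that $[0,c]\subset\overline\cE\subset\cS$. In particular, $\cE\neq\cS$.
\end{Theorem}
\begin{proof}
Choose $\rho>0$ such that $\|q\|>4\rho$ for all $q\in L\setminus\{0\}$, and set $\Lambda=\lambda_2^{d_2}$ and $\tau_0=(\rho/2)^{d_1+d_2}$. Every small $t>0$ has the form $t=\tau\Lambda^{-k}$, with $\tau\in[\tau_0/\Lambda,\tau_0]$ and $k$ large. All the constants below are independent of $\tau$ and $k$.

For $\theta\in[\rho/2,\rho]$, let $y(\theta)=(\tau\theta^{-d_1})^{1/d_2}$, so that $0<y(\theta)\leq\rho$. We first find $\theta$ such that
\begin{equation}\label{Eq: avoid}
\langle\eps^n(\theta,0)\rangle\geq c_2,\qquad\langle\eps^{-n}(0,y(\theta))\rangle\geq c_2\qquad\text{for all }n\geq0,
\end{equation}
where $c_2>0$ is a constant. Let $n_i(j)=\lfloor j\log10/\log\lambda_i\rfloor$. The two maps
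\[\theta\mapsto\eps^{n_1(j)}(\theta,0),\qquad\theta\mapsto\eps^{-n_2(j)}(0,y(\theta))\]
multiply distances by a factor between $C^{-1}10^j$ and $C10^j$, for some $C\geq2$. Set $\eta=\rho/C$ and $c_1=\eta/(40C)$. We construct nested closed intervals $I_j\subset[\rho/2,\rho]$ of length $\eta10^{-j}$, starting from any $I_0$. The image of $I_j$ under either map has diameter at most $\rho$, so it comes within $c_1$ of at most one point of $L$. The values of $\theta$ for which this happens form a set of diameter at most $|I_j|/20$. If we divide $I_j$ into ten equal parts, then each map excludes at most two of them, and we take a remaining part as $I_{j+1}$. The sequences $n_i(j)$ start at $0$ and have bounded gaps, and multiplication by $\eps$ changes $\langle\cdot\rangle$ by a bounded factor. Hence the common point of the intervals $I_j$ satisfies \eqref{Eq: avoid}.

Let $z=(\theta,\eps_2^ky(\theta))$, so that $N(z)=t$. If $k$ is large, then
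\[\|\eps^nz\|\leq\rho\ \text{ for }n\in[-k,0],\qquad\langle\eps^nz\rangle\geq c_2/2\ \text{ for all other }n.\]
Take $\omega\in\Sigma$ with $\pi(\omega)=z+L$, and take $T$ such that sequences agreeing on $[-T,T]$ have images at distance less than $c_2/4$. Since $\Sigma$ is mixing, for every $l>k$ the word $\omega_{[-l-T,l+T]}$ can be completed to a period by adding a bounded number of letters. In this way we obtain $\xi_l\in K$ with $\xi_l\to z$. For large $l$, we have $\|\eps^n\xi_l\|\leq2\rho$ when $n\in[-k,0]$. Moreover, there is a constant $c_3>0$ such that $\langle\eps^n\xi_l\rangle\geq c_3$ whenever $n$ is not congruent, modulo the period, to an element of $[-k,0]$.

Suppose that $\xi\in\xi_l+L$ has $N(\xi)\leq2t$. If $t$ is small, Proposition \ref{Prop: facts}(2) gives $n$ with $\|\eps^n\xi\|<\min\{c_3,\rho\}$. Then $n$ is congruent to some $n'\in[-k,0]$, and $\eps^n\xi-\eps^{n'}\xi_l$ is an element of $L$ of size at most $3\rho$. It must be zero, so that $N(\xi)=N(\xi_l)$. We conclude that $m(\xi_l)=N(\xi_l)$ for large $l$, and these values tend to $t$. Finally, $\cE\neq\cS$ because $\cE$ is countable.
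\end{proof}

\section{Conclusions and further research}
We have shown that, in unit rank one, the inhomogeneous spectrum has the same large-scale structure as the Markov spectrum. It contains an interval at one end, it has measure zero at the other, and its dimension varies continuously in between, according to the formula $\min\{1,D(t)\}$.

Our results do not settle the conjecture of Barnes and Swinnerton-Dyer \cite{BSD}, according to which the minimum $M$ of a real quadratic field is rational and isolated. In that direction we only obtain that the set of points with $m(z)=M$ has dimension zero, and that the dimension of $\cS\cap[t,M]$ tends to zero as $t\to M$. In view of Remark \ref{Rem: thr}, it would also be interesting to know whether $\cS\cap[t,M]$ contains an interval as soon as $D(t)>1$.

\begin{thebibliography}{99}

\bibitem{BAR} B. B\'ar\'any, \textit{On some non-linear projections of self-similar sets in $\R^3$}, Fund. Math. \textbf{237} (2017), 83--100.

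\bibitem{BSD} E. S. Barnes, H. P. F. Swinnerton-Dyer, \textit{The inhomogeneous minima of binary quadratic forms I, II}, Acta Math. \textbf{87} (1952), 259--323, and \textbf{88} (1952), 279--316.

\bibitem{BM} D. Berend, W. Moran, \textit{The inhomogeneous minimum of binary quadratic forms}, Math. Proc. Cambridge Philos. Soc. \textbf{112} (1992), 7--19.

\bibitem{BOW} R. Bowen, \textit{Markov partitions for Axiom A diffeomorphisms}, and \textit{Markov partitions and minimal sets for Axiom A diffeomorphisms}, Amer. J. Math. \textbf{92} (1970), 725--747 and 907--918.

\bibitem{BUZ} J. Buzzi, \textit{Subshifts of quasi-finite type}, Invent. Math. \textbf{159} (2005), 369--406.

\bibitem{CMM} A. Cerqueira, C. Matheus, C. G. Moreira, \textit{Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra}, J. Mod. Dyn. \textbf{12} (2018), 151--174.

\bibitem{CER} J.-P. Cerri, \textit{Inhomogeneous and Euclidean spectra of number fields with unit rank strictly greater than 1}, J. Reine Angew. Math. \textbf{592} (2006), 49--62.

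\bibitem{CMP} D. J. Crisp, W. Moran, A. D. Pollington, \textit{The inhomogeneous Hall's ray}, arXiv:1203.4295.

\bibitem{GOD} H. J. Godwin, \textit{On a conjecture of Barnes and Swinnerton-Dyer}, Proc. Cambridge Philos. Soc. \textbf{59} (1963), 519--522.

\bibitem{HALL} M. Hall, \textit{On the sum and product of continued fractions}, Ann. of Math. \textbf{48} (1947), 966--993.

\bibitem{MOR} C. G. Moreira, \textit{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. \textbf{188} (2018), 145--170.

\bibitem{PS} Y. Peres, P. Shmerkin, \textit{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{PW} C. G. Pinner, D. Wolczuk, \textit{On the inhomogeneous Hall's ray of period-one quadratics}, Experiment. Math. \textbf{10} (2001), no. 4.

\bibitem{RAM} N. Ramsey, \textit{Some dynamics in real quadratic fields with applications to inhomogeneous minima}, arXiv:2206.12345.

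\bibitem{SW} U. Shapira, Z. Wang, \textit{Remarks on Euclidean minima}, J. Number Theory \textbf{137} (2014), 93--121.

\bibitem{SHM} P. Shmerkin, \textit{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. \textbf{189} (2019), 319--391.

\end{thebibliography}

\end{document}
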